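\documentclass{article}
\usepackage[body={5.5in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\opL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\MFD}{\MM^{\rm FD}}
\newcommand{\MLL}{\MM^{\rm LL}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\PhiB}{\mathbf{\Phi}}
\newcommand{\m}{\tilde{m}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

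\title{Mesh-independent spectral stability of global and local kernel
differentiation matrices on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the matrices obtained by collocating an elliptic operator of order
$2s$ that commutes with the Laplace--Beltrami operator on $\Sph^d$, using a
positive definite or conditionally positive definite kernel with native space
$H^m$. We prove that such a matrix has an eigenbasis with condition number at
most $C\rho^{m-s}$, where $\rho$ is the mesh ratio of the nodes. (In the
conditionally positive definite case the nodes must be sufficiently dense.)
For quasi-uniform nodes, the sensitivity of the spectrum is therefore bounded
independently of the number of nodes. Earlier bounds grow like $q^{-m}$ or
$q^{-5m}$ in the separation radius $q$, and the latter needs a spectral
separation hypothesis which we remove. The exponent $m-s$ is optimal when
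$m-s-d/2$ is an integer. Without ellipticity, the optimal exponent of $1/q$ is
$m$, even for quasi-uniform nodes.

As an application, we prove that the square RBF-FD method with surface splines
on $\Sph^2$ is stable and convergent on quasi-uniform nodes, for a stencil
size that does not depend on the number of nodes.
\end{abstract}

{\small\noindent\textbf{Keywords}: Kansa method, RBF-FD, Bauer--Fike theorem,
eigenbasis conditioning, method of lines}

\medskip
{\small\noindent\textbf{MSC Codes}: 65D12, 65D25, 65M12, 65M20, 65N12}

\section{Introduction}
Kernel collocation replaces a differential operator $\opL$ on the sphere by a
differentiation matrix (DM) acting on values at scattered nodes $X$. This
matrix need not be normal, even when $\opL$ is self-adjoint. Its eigenvalues
alone therefore do not decide whether a time-stepping scheme is stable, or
whether stability survives when the matrix is replaced by a sparse
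approximation. One also has to know how far the eigenvectors are from being
orthogonal.

The known estimates deteriorate as $X$ is refined. Let $q$ be the separation
radius of $X$ and $H^m$ the native space of the kernel. Erb, Hangelbroek,
Narcowich, Rieger and Ward \cite{EHNRW} bounded the inverse of the DM of
$1-\Delta$ on $\Sph^2$ by $Cq^{2-2m}$. Hangelbroek, Rieger and Wright
\cite{HRW} developed a perturbation theory for the spectrum, which is the
starting point of this article and is recalled below. In \cite{HRW2} the same
authors view the eigenvalue problem as a Galerkin problem in a Sobolev space
of high order, and prove convergence of eigenvalues and eigenspaces.
Perturbations are again handled there through the condition number of the
collocation matrix. For the RBF finite difference (RBF-FD) method, stability
estimates exist for an oversampled least squares variant \cite{TLH}. Uniform
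stability of the square method on scattered nodes is described as open in
\cite[Section 5]{KP}.

\subsection{Differentiation matrices}
The global DM $\MM_X$ interpolates data on all of $X$, applies $\opL$, and
samples the result on $X$. The RBF-FD matrix $\MFD_X$ does the same one row at
a time, using only a stencil of nodes near the point of evaluation. We are
interested in the least constant $\beta=\beta(\MM_X)$ for which
\begin{equation}\label{eq:BF}
\dist\bigl(\mu,\sigma(\MM_X)\bigr)\le\beta\,\|\MM_X-\MM^\epsilon\|
\qquad\text{for all real }\MM^\epsilon\text{ and }\mu\in\sigma(\MM^\epsilon).
\end{equation}
For positive definite (PD) kernels, \cite[Corollary 3.2]{HRW} gives
$\beta\le Cq^{-m}$. For conditionally positive definite (CPD) kernels,
\cite[Theorem 4.5]{HRW} assumes that the eigenvalues of $\opL$ on the
auxiliary polynomials lie strictly below all the others. Together with the
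norm estimates of that paper, it gives $\beta\le Cq^{-5m}$ on quasi-uniform
sets. Without the separation, \cite[Corollary 4.6]{HRW} bounds the left side
of \eqref{eq:BF} only by $Cq^{-3m/2}\|\MM_X-\MM^\epsilon\|^{1/2}$, for small
perturbations.

\subsection{Objectives and Outline}
Our main objective is the estimate
\[
\beta(\MM_X)\le C\rho^{m-s},\qquad \rho=h/q,
\]
for elliptic $\opL$ of order $2s$, where $h$ is the fill distance. It covers
every nonconstant real polynomial in $\Delta$ that is compatible with the
kernel. It needs no separation hypothesis, and its right side is bounded on
quasi-uniform families.

Section \ref{S:prelim} fixes the setting. Section \ref{S:PD} constructs a norm
that is adapted to the eigenvectors and comparable to the $\ell_2$ norm, and
proves the estimate for PD kernels (Theorem \ref{T:PD}). Section \ref{S:CPD}
proves it for CPD kernels (Theorem \ref{T:CPD}). It also lowers $q^{-5m}$ to
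$q^{-m}$ for operators that are not elliptic. Section \ref{S:lower} shows that
the exponent $m$ is then optimal, and that the exponent $m-s$ is optimal when
$m-s-d/2$ is an integer. The latter case includes differential operators with
surface splines on $\Sph^2$. For other parameters our upper and lower
exponents differ by less than one.

Section \ref{S:app} addresses the three questions raised in
\cite[Section 6]{HRW}. We prove fully discrete stability of the global method,
a bound on $\MFD_X-\MM_X$, and preservation of semi-stability by $\MFD_X$. The
last two hold for stencils of bounded size.

\section{Preliminaries}\label{S:prelim}
For $f\in L_2(\Sph^d)$, let $f_\ell$ be its component in the space of
spherical harmonics of degree $\ell$, which has a real orthonormal basis
$(Y_\ell^\mu)_\mu$. Let $\Pi_n$ be the span of the harmonics of degree at most
$n$. The Sobolev space $H^t$ has norm
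$\|f\|_t^2=\sum_\ell(1+\ell)^{2t}\|f_\ell\|_{L_2}^2$. We write $B(x,R)$ for
the open cap of geodesic radius $R$ about $x$.

\paragraph{Point sets}
The set $X=\{x_1,\dots,x_N\}$, $N\ge2$, has fill distance
$h=\max_x\dist(x,X)$, separation radius
$q=\frac12\min_{j\ne k}\dist(x_j,x_k)$ and mesh ratio $\rho=h/q\ge1$. We have
$N\le Cq^{-d}$. Here and below, $C$ and $c$ are positive constants that may
depend on the kernel and the operator but not on $X$, and $a\sim b$ means
$ca\le b\le Ca$.

\paragraph{Kernels and operators}
Fix an order $\m\ge0$ and put $\Pi=\Pi_{\m-1}$. The PD case is $\m=0$, where
$\Pi=\{0\}$. We write $f^\perp=\sum_{\ell\ge\m}f_\ell$. The kernel and the
operator are
\[
\Phi(x,y)=\sum_\ell c_\ell\sum_\mu Y_\ell^\mu(x)Y_\ell^\mu(y),
\qquad \opL Y_\ell^\mu=\lambda_\ell Y_\ell^\mu,\quad\lambda_\ell\in\R .
\]
The first assumption is the setting of the quantitative results of \cite{HRW}.
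It holds throughout.

\begin{assumption}\label{A:kernel}
For some $m>d/2$ we have $c_\ell\sim(1+\ell)^{-2m}$ for $\ell\ge\m$. Moreover
$\sum_{\ell\ge\m}c_\ell|\lambda_\ell|\ell^{d-1}<\infty$.
\end{assumption}

Let $\cA=\{a\in\R^N\mid a\cdot p|_X=0\text{ for all }p\in\Pi\}$ and
\[
S_X(\Phi)=\Bigl\{\sum_ka_k\Phi(\cdot,x_k)\Bigm|a\in\cA\Bigr\}+\Pi .
\]
This space does not depend on the $c_\ell$ with $\ell<\m$, so we set them to
zero. If $X$ is unisolvent for $\Pi$, each $v\in\R^N$ has a unique interpolant
$I_Xv\in S_X(\Phi)$. It minimizes
$|f|_\Phi^2=\sum_{\ell\ge\m}c_\ell^{-1}\|f_\ell\|_0^2$ among all interpolants
in $H^m$. We abbreviate $I_X(f|_X)$ to $I_Xf$. The global DM is defined by
$\MM_Xv=(\opL I_Xv)|_X$. With $\PhiB_X=(\Phi(x_j,x_k))$ and
$\K_X=(\opL\Phi(x_j,x_k))$, we have $\MM_X\PhiB_Xa=\K_Xa$ for $a\in\cA$.

\begin{assumption}[Ellipticity]\label{A:ell}
For some $0<s<m-d/2$ and one choice of sign, $\pm\lambda_\ell\sim\ell^{2s}$
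for all large $\ell$. We put $r=m-s>d/2$.
\end{assumption}

For a real polynomial in $\Delta$ of degree $s\ge1$, this follows from
Assumption \ref{A:kernel}. Replacing $\opL$ by $\pm\opL+c$ replaces $\MM_X$ by
$\pm\MM_X+c\Id$. We may therefore suppose that $\opL$ is \emph{normalized},
meaning that $\lambda_\ell\sim(1+\ell)^{2s}$ for all $\ell\ge0$.

\paragraph{Matrix notation}
Vectors and matrices carry the $\ell_2$ norm $\|\cdot\|$. Let $\kappa(\MM)$ be
the infimum of $\|\VV\|\|\VV^{-1}\|$ over all $\VV$ that diagonalize $\MM$. If
a real eigenbasis is orthogonal for an inner product whose norm satisfies
$a\|v\|\le\|v\|_*\le b\|v\|$, then $\kappa(\MM)\le b/a$. For any function $g$
on the spectrum,
\begin{equation}\label{eq:calc}
\|g(\MM)\|\le\kappa(\MM)\max_{\theta\in\sigma(\MM)}|g(\theta)| .
\end{equation}
For real $x\notin\sigma(\MM)$ we have
\begin{equation}\label{eq:beta}
\dist\bigl(x,\sigma(\MM)\bigr)\,\|(x\Id-\MM)^{-1}\|\le\beta(\MM)\le\kappa(\MM).
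\end{equation}
The second inequality is the Bauer--Fike theorem \cite{BF}. The first holds
because a real perturbation of rank one and norm $\|(x\Id-\MM)^{-1}\|^{-1}$
makes $x$ an eigenvalue.

\paragraph{Sampling inequalities}
We use the Marcinkiewicz--Zygmund inequality \cite{MNW} in the following form.
There is $\delta_0\in(0,1]$ such that, if the points of $Y$ are at least
$\eta$ apart and $Y$ has fill distance at most $2\eta$, then
\begin{equation}\label{eq:MZ}
\eta^{d/2}\|g|_Y\|\sim\|g\|_0\qquad\text{for }g\in\Pi_n,\ n\eta\le\delta_0 .
\end{equation}
From now on $h\le h_0$, where $h_0>0$ is sufficiently small depending on
$\Phi$, $\m$ and $\opL$. When $\m=0$ this restriction is not needed in
Sections \ref{S:prelim} and \ref{S:PD}. The next lemma collects standard
estimates.

\begin{lemma}\label{L:samp}
Let $t>d/2$ and $0<\eta\le q$.
\begin{enumerate}
\item[(a)] $\eta^{d/2}\|f|_X\|\le C(\|f\|_0+\eta^t\|f\|_t)$ for $f\in H^t$.
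\item[(b)] For $v\in\R^N$ there is a smooth $f$ with $f|_X=v$ and
$\|f\|_\tau\le C\eta^{d/2-\tau}\|v\|$ for $0\le\tau\le t$.
\item[(c)] If $f\in H^t$ vanishes on $X$, then
$\|f\|_0\le Ch^t\|f^\perp\|_t$ and $\|f\|_t\le C\|f^\perp\|_t$. In particular,
$X$ is unisolvent for $\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $n\ge1/\eta$, enlarge $X$ to a maximal $\delta_0/n$-separated set.
Then \eqref{eq:MZ} gives $\|g|_X\|\le Cn^{d/2}\|g\|_0$ on $\Pi_n$. Apply this
to the part of $f$ of degree at most $1/\eta$, and to the parts with degrees
in $(2^{i-1}/\eta,2^i/\eta]$, $i\ge1$. The latter contribute at most
$C2^{i(d/2-t)}\eta^t\|f\|_t$ each to the left side of (a).

(b) Take $f=\sum_kv_k\phi(\dist(\cdot,x_k)/\eta)$, where $\phi$ is smooth,
equals $1$ near $0$ and vanishes on $[1/2,\infty)$. The supports are disjoint,
which gives the bound for all integer orders. H\"older's inequality gives the
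other orders.

(c) We first show $\|f\|_0\le Ch^t\|f\|_t$. This is trivial if $h>\delta_0$.
Otherwise let $Y$ be a maximal $h$-separated subset of $X$, and let $g$ be the
part of $f$ of degree at most $\delta_0/h$. Then
$\|f-g\|_0\le Ch^t\|f\|_t$. By \eqref{eq:MZ} and (a),
$\|g\|_0\le Ch^{d/2}\|(f-g)|_Y\|\le Ch^t\|f\|_t$. If $\m>0$, use
$\|f\|_t\le\|f^\perp\|_t+C\|f\|_0$ and absorb the last term for $h\le h_0$.
\end{proof}

\section{Uniform spectral stability for PD kernels}\label{S:PD}
The inverse of the DM is similar to a compression of $\opL^{-1}$, which is
self-adjoint in $H^r$. Every power of this compression defines a norm in which
the eigenvectors are orthogonal. We show that a suitable power, after a small
shift, gives a norm comparable to the $\ell_2$ norm.

\subsection{Powers of a compressed operator}
The following lemma is in the spirit of the discrete negative norms and
discrete interpolation norms of finite element theory \cite{Thomee,AL}. It
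requires no inverse inequality and applies to every exponent.

\begin{lemma}\label{L:comp}
Let $G\ge0$ be a bounded self-adjoint operator on a real Hilbert space. Let
$U$ be a closed subspace with orthogonal projector $P$, and put $Q=1-P$ and
$G_U=PG|_U$. If $\alpha,\epsilon>0$ and $\|G^\alpha Q\|\le\epsilon^\alpha$,
then
\[
\|(\epsilon+G_U)^\alpha u\|\sim\|(\epsilon+G)^\alpha u\|\qquad(u\in U),
\]
with constants depending only on $\alpha$.
\end{lemma}

\begin{proof}
By scaling, let $\epsilon=1$. By H\"older's inequality,
$\|G^{\alpha'}Q\|\le1$ for $0\le\alpha'\le\alpha$.

For $\alpha\le1$ it suffices to prove
\begin{equation}\label{eq:diff}
\bigl|\,\|G_U^\alpha u\|^2-\|G^\alpha u\|^2\bigr|\le C\|u\|^2 .
\end{equation}
The difference is zero for $\alpha=1/2$, and has modulus
$\|QGu\|^2\le\|u\|^2$ for $\alpha=1$. For the other $\alpha\in(0,1)$, put
$R=(t+G)^{-1}$ and
$D(t)=\langle Ru,u\rangle-\langle(t+G_U)^{-1}u,u\rangle$. If $\alpha<1/2$ and
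$b\ge0$, then
\[
b^{2\alpha}=\frac{\sin2\pi\alpha}{\pi}\int_0^\infty
t^{2\alpha}\Bigl(\frac1t-\frac1{t+b}\Bigr)\dif t .
\]
If $\alpha>1/2$, the same holds with $-b/t^2$ added inside the parentheses.
Since $\langle G_Uu,u\rangle=\langle Gu,u\rangle$, in both cases
\[
\|G_U^\alpha u\|^2-\|G^\alpha u\|^2
=\frac{\sin2\pi\alpha}{\pi}\int_0^\infty t^{2\alpha}D(t)\dif t .
\]
Expanding the square, and noting that $R^{1/2}U^\perp$ is the orthogonal
complement of $R^{-1/2}U$, we find
\[
D(t)=\min_{w\in U}\|R^{1/2}u-R^{-1/2}w\|^2
=\sup_{0\ne z\in U^\perp}\frac{\langle Ru,z\rangle^2}{\langle Rz,z\rangle}.
\]
In particular $0\le D(t)\le\|u\|^2/t$, which controls the integral over
$t\le t_0:=2^{1/(2\alpha)}$.

Let $t\ge t_0$ and $z\in U^\perp$. The spectral component of $z$ in
$\{G>t\}$ has squared norm at most $t^{-2\alpha}\|z\|^2\le\frac12\|z\|^2$, so
$\langle Rz,z\rangle\ge\|z\|^2/(4t)$. Since $tR=1-GR$ and $u\perp z$,
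\[
|\langle Ru,z\rangle|=t^{-1}|\langle G^{1-\alpha}Ru,G^\alpha z\rangle|
\le t^{-1}\|G^{1-\alpha}Ru\|\,\|z\| .
\]
Thus $D(t)\le4t^{-1}\|G^{1-\alpha}Ru\|^2$. The integral
$\int_0^\infty t^{2\alpha-1}b^{2-2\alpha}(t+b)^{-2}\dif t$ is finite and
independent of $b>0$, so the spectral theorem gives \eqref{eq:diff}.

Now let $\alpha>1$, and assume the lemma for $\alpha-1$. We have
$(1+G)u=(1+G_U)u+QGu$ and $\|(1+G)^{\alpha-1}QGu\|\le C\|QGu\|\le C\|u\|$.
Hence $\|(1+G)^\alpha u\|$ differs by at most $C\|u\|$ from
\[
\|(1+G)^{\alpha-1}(1+G_U)u\|\sim\|(1+G_U)^\alpha u\| .
\]
Both norms in the lemma dominate $\|u\|$, so they are equivalent.
\end{proof}

\subsection{Conditioning of the eigenbasis}
Let $\opL$ be elliptic and normalized. The construction is the same for every
$\m\ge0$, so we give it once. Equip $H=\{f\in H^r\mid f\perp\Pi\}$ with
\[
\langle f,g\rangle_H=\sum_{\ell\ge\m}(c_\ell\lambda_\ell)^{-1}
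\langle f_\ell,g_\ell\rangle_{L_2},\qquad\text{so that }\|f\|_H\sim\|f\|_r .
\]
The operator $G=\opL^{-1}$ is positive, compact and self-adjoint on $H$. With
$\alpha=r/(2s)$ we have $\|G^\alpha f\|_H\sim\|f\|_0$.

For $a\in\cA$ let $\psi_a=\sum_ka_k\opL\Phi(\cdot,x_k)\in H$. Then
\begin{equation}\label{eq:repr}
\langle f^\perp,\psi_a\rangle_H=a\cdot f|_X\qquad(f\in H^r).
\end{equation}
Put $U=\{\psi_a\mid a\in\cA\}$, and let $P,Q,G_U$ be as in Lemma
\ref{L:comp}. By \eqref{eq:repr}, $U^\perp$ consists of the $z\in H$ that
agree on $X$ with an element of $\Pi$. Call that element $\Gamma z$. Lemma
\ref{L:samp}(c), applied to $z-\Gamma z$, gives
\begin{equation}\label{eq:zeros}
\|z\|_0+\|\Gamma z\|_0\le Ch^r\|z\|_H\qquad(z\in U^\perp).
\end{equation}
Restriction to $X$ is injective on $\Pi\oplus U$. It is also surjective, with
inverse $J:\R^N\to\Pi\oplus U$ given by
\begin{equation}\label{eq:J}
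J(f|_X)=f-(1-\Gamma)Qf^\perp\qquad(f\in H^r).
\end{equation}
Since $S_X(\Phi)=G(\Pi\oplus U)$, the DM is invertible, and
\begin{equation}\label{eq:inv}
\MM_X^{-1}v=(GJv)|_X,\qquad I_Xv=GJ\MM_Xv .
\end{equation}
By \eqref{eq:zeros}, Lemma \ref{L:comp} applies with some
$\epsilon\sim h^{2s}$. For $p\in\Pi$ and $\psi\in U$ define
\[
\tn{p+\psi}^2=\|p\|_0^2+\|(\epsilon+G_U)^\alpha\psi\|_H^2 .
\]
The lemma then says that
\begin{equation}\label{eq:hybrid}
\tn{g}\sim\|g\|_0+h^r\|g\|_r\qquad(g\in\Pi\oplus U).
\end{equation}

\begin{lemma}\label{L:norm}
For $v\in\R^N$ we have
$cq^{d/2}\|v\|\le\tn{Jv}\le C\rho^rq^{d/2}\|v\|$.
\end{lemma}

\begin{proof}
The lower bound follows from \eqref{eq:hybrid}, Lemma \ref{L:samp}(a) and
$q\le h$. For the upper bound, extend $v$ to $f$ by Lemma \ref{L:samp}(b) with
$\eta=q$. By \eqref{eq:zeros}--\eqref{eq:hybrid},
$\tn{Jv}\le C(\|f\|_0+h^r\|f\|_r)\le C\rho^rq^{d/2}\|v\|$.
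\end{proof}

We also need a Bernstein inequality of a known type; compare \cite{HRW2,WI}.

\begin{lemma}\label{L:Bern}
We have $G_U\ge cq^{2s}$, and $\|u\|_{m+s}\le Cq^{-s}\|u\|_m$ for
$u\in S_X(\Phi)$.
\end{lemma}

\begin{proof}
Let $\psi\in U$, and let $g$ be its part of degree at most $1/q$. By Lemma
\ref{L:samp}(a), $\|(\psi-g)|_X\|\le Cq^{r-d/2}\|\psi\|_H$. Extend this vector
by Lemma \ref{L:samp}(b) and add $g$. The result $f$ agrees with $\psi$ on
$X$, and $\|f\|_m\le Cq^{-s}\|\psi\|_H$. By \eqref{eq:repr},
\[
\|\psi\|_H^2=\langle f^\perp,\psi\rangle_H\le|f|_\Phi\|G^{1/2}\psi\|_H
\le Cq^{-s}\|\psi\|_H\langle G\psi,\psi\rangle_H^{1/2}.
\]
This is the first claim. The second follows because
$\|G\psi\|_{m+s}\sim\|\psi\|_H$ and
$\|G\psi\|_m^2\sim\langle G\psi,\psi\rangle_H$.
\end{proof}

\begin{theorem}\label{T:PD}
Suppose Assumptions \ref{A:kernel} and \ref{A:ell} hold with $\m=0$. Then for
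every finite $X$, the matrix $\MM_X$ has a real eigenbasis, and
$\beta(\MM_X)\le\kappa(\MM_X)\le C\rho^{m-s}$.
\end{theorem}

\begin{proof}
By \eqref{eq:J} and \eqref{eq:inv}, $J\MM_X^{-1}J^{-1}=G_U$. This operator is
self-adjoint for the inner product of $\tn{\cdot}$. Apply Lemma \ref{L:norm}.
\end{proof}

\section{Uniform spectral stability for CPD kernels}\label{S:CPD}
Now let $\m>0$. In Sections \ref{SS:block} and \ref{SS:diag}, $\opL$ is still
elliptic and normalized.

\subsection{Block form and resonant eigenvalues}\label{SS:block}
By \eqref{eq:J} and \eqref{eq:inv}, with respect to $\Pi\oplus U$,
\begin{equation}\label{eq:block}
J\MM_X^{-1}J^{-1}=\begin{pmatrix}G|_\Pi&\Gamma QG\\0&G_U\end{pmatrix}.
\end{equation}
This is a version of the triangular form in \cite[Lemma 4.1]{HRW}, and as in
that paper we remove the corner by solving a Sylvester equation. The
difficulty is that the spectra of the diagonal blocks may approach each other.

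Let $(\psi_j)$ be an $H$-orthonormal eigenbasis of $G_U$ with eigenvalues
$\tau_j$, and put $z_j=QG\psi_j=(G-\tau_j)\psi_j$. Fix $\delta>0$ so that each
$b\in\sigma(G|_\Pi)$ is at least $2\delta$ away from every other point of
$\{0\}\cup\{1/\lambda_\ell\mid\ell\ge0\}$. Call $j$ \emph{resonant} if
$|\tau_j-b|<\delta$ for some such $b$. Then $\tau_j>\delta$, so by the min-max
principle the number of resonant indices is bounded independently of $X$.

The next lemma bounds the gap from below. Its quadratic dependence on the
residual is familiar from Galerkin eigenvalue approximation \cite{BO}.

\begin{lemma}\label{L:res}
Let $|\tau_j-b|<\delta$ with $b\in\sigma(G|_\Pi)$. Write $\psi_j=y+e$, where
$y$ is the orthogonal projection of $\psi_j$ onto $\{f\in H\mid Gf=bf\}$. Then
\[
\|e\|_H\le\delta^{-1}\|z_j\|_H,\qquad b-\tau_j\ge c\|z_j\|_H^2,\qquad
\|z_j\|_H\ge cq^r .
\]
\end{lemma}

\begin{proof}
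We drop the index $j$. Unlabelled norms and inner products are those of $H$.
The decomposition $z=(b-\tau)y+(G-\tau)e$ is orthogonal, and the choice of
$\delta$ gives $\|e\|\le\|z\|/\delta$. By \eqref{eq:zeros},
$\|z\|\le\|GQ\|\le Ch^{\min(2s,r)}$. For small $h_0$ we thus have
$\|GQ\|\le\delta/2$ and $1/2\le\|y\|\le1$. Now
\[
\|z\|^2=\langle z,G\psi\rangle=b(b-\tau)\|y\|^2+\langle Gz,e\rangle
\le b(b-\tau)\|y\|^2+\tfrac12\|z\|^2,
\]
which gives the second inequality.

The function $y$ is a polynomial of bounded degree, so
$\|y|_X\|\le Cq^{-d/2}$. Extend $y|_X$ to $g$ by Lemma \ref{L:samp}(b) with
$\eta=\varepsilon q$. Then $\|g\|_0\le C\varepsilon^{d/2}$ and
$\|g\|_r\le C_\varepsilon q^{-r}$. Since $y-g^\perp\in U^\perp$,
\[
\tfrac14\le\langle y,\psi\rangle
=\langle g^\perp,y\rangle+\langle g^\perp,e\rangle
\le C\varepsilon^{d/2}+C_\varepsilon q^{-r}\|e\| .
\]
A small fixed $\varepsilon$ gives $\|e\|\ge cq^r$, and the third inequality
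follows from the first.
\end{proof}

\subsection{Diagonalization without separation}\label{SS:diag}

\begin{theorem}\label{T:CPD}
Suppose Assumptions \ref{A:kernel} and \ref{A:ell} hold with $\m>0$. There are
$h_0,C>0$ such that, for every $X$ with $h\le h_0$, the matrix $\MM_X$ has a
real eigenbasis and $\kappa(\MM_X)\le C\rho^{m-s}$. In particular, for every
$\MM^\epsilon\in\R^{N\times N}$ and $\mu\in\sigma(\MM^\epsilon)$,
\[
\dist\bigl(\mu,\sigma(\MM_X)\bigr)\le C\rho^{m-s}\|\MM_X-\MM^\epsilon\| .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{L:res}, no $\tau_j$ lies in $\sigma(G|_\Pi)$. We may thus define
\[
\pi_j=(\tau_j-G|_\Pi)^{-1}\Gamma z_j\in\Pi .
\]
The functions $\psi_j+\pi_j$ and the harmonics $Y_\ell^\mu$ with $\ell<\m$
form an eigenbasis of \eqref{eq:block}. For $v\in\R^N$ write $Jv=p+\psi$ with
$p\in\Pi$ and $\psi=\sum_j\xi_j\psi_j$. Put
\[
\Sigma^2=\sum_{j\text{ resonant}}\xi_j^2\|\pi_j\|_0^2,\qquad
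\|v\|_*^2=\Bigl\|p-\sum_j\xi_j\pi_j\Bigr\|_0^2+\tn{\psi}^2+\Sigma^2 .
\]
The eigenbasis is orthogonal for this norm.

Consider the sum of $\xi_j\pi_j$ over the nonresonant $j$. Its component in
the $b$-eigenspace of $G|_\Pi$ is the corresponding component of
$\Gamma QG\sum\xi_j(\tau_j-b)^{-1}\psi_j$. By \eqref{eq:zeros}, this has norm
at most $Ch^r\|\psi\|_H\le C\tn{\psi}$. There are boundedly many resonant $j$,
so $\|\sum_j\xi_j\pi_j\|_0\le C(\tn{\psi}+\Sigma)$. Therefore
\begin{equation}\label{eq:star}
c\tn{Jv}\le\|v\|_*\le C(\tn{Jv}+\Sigma).
\end{equation}

Let $j$ be resonant. Lemma \ref{L:res} and \eqref{eq:zeros} give
$\|\pi_j\|_0\le Ch^r/\|z_j\|_H$. Extend $v$ to $f$ by Lemma \ref{L:samp}(b)
with $\eta=q$. By \eqref{eq:J},
$\xi_j=\langle f^\perp,\psi_j\rangle_H=\langle f^\perp,y+e\rangle_H$. Since
$y$ has bounded degree, Lemma \ref{L:res} gives
\[
|\xi_j|\le C\bigl(\|f\|_0+\|z_j\|_H\|f\|_r\bigr)
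\le C\|z_j\|_H\,q^{d/2-r}\|v\| .
\]
The factors $\|z_j\|_H$ cancel in the product, so
$\Sigma\le C\rho^rq^{d/2}\|v\|$. By \eqref{eq:star} and Lemma \ref{L:norm},
$cq^{d/2}\|v\|\le\|v\|_*\le C\rho^rq^{d/2}\|v\|$.
\end{proof}

For every $\m\ge0$, \eqref{eq:block} and Lemma \ref{L:Bern} also locate the
spectrum. If $\lambda_\ell\to+\infty$, the eigenvalues of $\MM_X$ on $\Pi|_X$
are the $\lambda_\ell$ with $\ell<\m$, and the remaining eigenvalues satisfy
\begin{equation}\label{eq:spec}
\min_{\ell\ge\m}\lambda_\ell\le\theta_j\le Cq^{-2s}.
\end{equation}

\subsection{Operators that are not elliptic}\label{SS:general}
Under the separation hypothesis of \cite[Theorem 4.5]{HRW}, CPD kernels obey
the same bound as PD kernels, whether or not $\opL$ is elliptic.

Let $(a_j)$ be a basis of $\cA$ with $a_i^T\PhiB_Xa_j=\delta_{ij}$ and
$a_i^T\K_Xa_j=\theta_j\delta_{ij}$. Testing against
$\R^N=\Pi|_X\oplus\PhiB_X\cA$ shows that $a_j^T\MM_X=\theta_ja_j^T$. The
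spectrum consists of the $\theta_j$ and the $\lambda_\ell$ with $\ell<\m$.

\begin{proposition}\label{P:general}
Suppose Assumption \ref{A:kernel} holds with $\m>0$, and that
$\gamma=\inf_{\ell\ge\m}\lambda_\ell-\max_{\ell<\m}\lambda_\ell>0$. Then
$\kappa(\MM_X)\le Cq^{-m}$ for $h\le h_0$.
\end{proposition}

\begin{proof}
List the $Y_\ell^\mu$ with $\ell<\m$ as $p_i$, with
$\opL p_i=\lambda^{(i)}p_i$. Then
$\K_X-\lambda^{(i)}\PhiB_X\ge\gamma\PhiB_X\ge0$, and the entries of these
matrices are bounded. Let $w_i$ minimize $w^T(\K_X-\lambda^{(i)}\PhiB_X)w$
subject to $w\cdot p_{i'}|_X=\delta_{ii'}$ for all $i'$. Then
$w_i^T(\K_X-\lambda^{(i)}\PhiB_X)a=0$ for $a\in\cA$, and hence
$w_i^T\MM_X=\lambda^{(i)}w_i^T$.

By \eqref{eq:MZ} on a maximal $h$-separated subset of $X$, we have
$\|p\|_0\le C\max_X|p|$ on $\Pi$. The Hahn--Banach theorem then gives an
admissible $w$ with bounded $\ell_1$ norm. Consequently
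$w_i^T\PhiB_Xw_i\le C$.

Write $x\in\R^N$ as $\sum_i\xi_iw_i+a$ with $a\in\cA$, so that
$\xi_i=x\cdot p_i|_X$. The left eigenvectors $w_i,a_j$ are orthonormal for the
quadratic form
\[
\|\xi\|^2+a^T\PhiB_Xa\sim\|\xi\|^2+x^T\PhiB_Xx
\sim\sup_{\|f\|_m\le1}(x\cdot f|_X)^2 .
\]
By Lemma \ref{L:samp}(a) and (b), the last expression lies between
$cq^{2m-d}\|x\|^2$ and $Cq^{-d}\|x\|^2$. Finally,
$\kappa(\MM_X^T)=\kappa(\MM_X)$.
\end{proof}

\section{Sharpness of the exponents}\label{S:lower}
We bound $\beta$ from below. The limitations therefore apply to the
perturbation estimate \eqref{eq:BF} itself, and not only to its proof through
an eigenbasis.

\subsection{Dependence on the mesh ratio}

\begin{theorem}\label{T:lower}
Suppose Assumptions \ref{A:kernel} and \ref{A:ell} hold, with any $\m\ge0$.
Put $t=m-s-d/2$ and $k=\lceil t\rceil$. For every sufficiently small $h_1>0$
there are $c>0$ and sets $X$ with $h\le h_1$ and arbitrarily large $\rho$ such
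that
\[
\beta(\MM_X)\ge c\begin{cases}\rho^{m-s}/\log\rho,&t=k,\\
\rho^{m-s-(k-t)},&t<k.\end{cases}
\]
\end{theorem}

\begin{proof}
Normalize $\opL$. By \eqref{eq:beta} and \eqref{eq:spec},
$\beta(\MM_X)\ge c\|\MM_X^{-1}\|$. Our sets will be dense outside a fixed cap
and contain a short string of nodes inside it. We locate the string by sliding
it across the cap.

\emph{Step 1: an energy.} Let $D$ be an open cap of radius $h_1/2$, and let
$\Omega$ be its complement. There is $g\in L_2$, vanishing on $D$, with
$Gg\not\equiv0$ on $D$. Otherwise $G1_\Omega=0$ on $D$ and, by symmetry of
$G$, $G1_D=0$ on $\Omega$. This would give $G1_D=\lambda_0^{-1}1_D$, whereas
all eigenfunctions of $G$ are polynomials.

Let $Y_\eta$ be a maximal $\eta$-separated subset of $\Omega$. Partition
$\Omega$ into cells $\Omega_y\subset B(y,\eta)$, $y\in Y_\eta$, and put
$\nu_y=\int_{\Omega_y}g$. Then $\|\nu\|\le C\eta^{d/2}$. As $\eta\to0$, the
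functionals $F_\eta(f)=\sum_y\nu_y(Gf)(y)$ converge to $F(f)=\int g\,Gf$ in
the dual norm of $H^r$, because $H^r$ embeds in a H\"older space.

For $X\supset Y_\eta$, extend $\nu$ by zero and put $w^X=\MM_X^{-T}\nu$. Then
\begin{equation}\label{eq:w}
\|\MM_X^{-1}\|\ge c\eta^{-d/2}\|w^X\| ,
\end{equation}
and $w^X\cdot v=F_\eta(Jv)$ by \eqref{eq:inv}. Let
$[f,f']=\langle f^\perp,f'^\perp\rangle_H$ and
$Z_X=\{f\in H^r\mid f|_X=0\}$. By Lemma \ref{L:samp}(c),
$[f,f]\sim\|f\|_r^2$ on $Z_X$. Let $z_X\in Z_X$ represent $F_\eta$ on $Z_X$,
so that $\|z_X\|_r\le C$. Define
\[
\mathcal E(X)=F_\eta(z_X)=[z_X,z_X]=\max_{f\in Z_X}\bigl(2F_\eta(f)-[f,f]\bigr).
\]
We have $f-J(f|_X)\in Z_X$, and $[z_X,Jv]=0$ by \eqref{eq:repr}. Hence
\begin{equation}\label{eq:test}
[z_X,f]=F_\eta(f)-w^X\cdot f|_X\qquad(f\in H^r).
\end{equation}

\emph{Step 2: the energy depends on the position of the string.} Along a
sequence $\eta\to0$, the functions $z_{Y_\eta}$ converge weakly in $H^r$, and
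uniformly, to some $z$ that vanishes on $\Omega$. Then
$\mathcal E(Y_\eta)\to\mathcal E_0:=F(z)$. Since $F$ does not vanish on
$C_c^\infty(D)$, we have $\mathcal E_0>0$. Choose $x^*\in D$ with
$z(x^*)\ne0$. There is $c_0>0$ such that, for small $\eta$ and every
$X\supset Y_\eta\cup\{x^*\}$,
\[
\mathcal E(Y_\eta)-\mathcal E(X)=[z_{Y_\eta}-z_X,z_{Y_\eta}-z_X]
\ge c|z_{Y_\eta}(x^*)|^2\ge3c_0 .
\]
On the other hand, $[z,z]\le\mathcal E_0$ by weak lower semicontinuity. Also
$z$ is an $H^r$ limit of functions in $C_c^\infty(D)$, by dilation and
mollification. So some $f_*\in C_c^\infty(D)$ satisfies
$2F(f_*)-[f_*,f_*]\ge\mathcal E_0-c_0$. If $X$ avoids the support of $f_*$,
then $\mathcal E(X)\ge\mathcal E_0-c_0-o(1)$.

Fix a compact unit speed geodesic segment $\zeta$ in $D$ that starts at $x^*$
and ends outside the support of $f_*$. Put $y_i=\zeta(i\eta)$ and
$X_i=Y_\eta\cup\{y_i,\dots,y_{i+k-1}\}$. Along the segment, $\mathcal E(X_i)$
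increases in total by at least $c_0$ in at most $C/\eta$ steps. Hence for some
$i$ the sets $X=X_i$ and $X'=X_{i+1}$ satisfy
$\mathcal E(X')-\mathcal E(X)\ge c\eta$.

\emph{Step 3: a large weight.} Evaluating $[z_X,z_{X'}]$ in two ways by
\eqref{eq:test} gives
\begin{equation}\label{eq:slide}
c\eta\le\mathcal E(X')-\mathcal E(X)
=w^X_{y_i}z_{X'}(y_i)-w^{X'}_{y_{i+k}}z_X(y_{i+k}).
\end{equation}
Fix $\phi\in C_c^\infty(D)$ equal to $1$ on the segment, and a smooth
$\vartheta$ with $\vartheta(\zeta(\tau))=\tau$. The function
$f=\phi\prod_{j=i+1}^{i+k-1}(\vartheta-j\eta)$ is bounded in $H^r$. It
vanishes on $X\cap X'$ and has modulus $(k-1)!\,\eta^{k-1}$ at $y_i$ and
$y_{i+k}$. By \eqref{eq:test}, both weights in \eqref{eq:slide} are
$O(\eta^{1-k})$.

It follows that $X^*=X\cup X'$ can be written as $\tilde X\cup\{y\}$, where
$\tilde X\in\{X,X'\}$, $y\in\{y_i,y_{i+k}\}$ and
$|z_{\tilde X}(y)|\ge c\eta^k$. Put $u=z_{\tilde X}-z_{X^*}$. Then $u$
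vanishes on $\tilde X$ and $|u(y)|\ge c\eta^k$. Subtracting the identities
\eqref{eq:test} for $\tilde X$ and $X^*$ gives $[u,u]=w_y^{X^*}u(y)$.

Up to sign, $u(y)$ is the $k$th difference of $u$ along $y_i,\dots,y_{i+k}$.
On a great circle, $u_\ell$ is a trigonometric polynomial of degree at most
$\ell$, bounded by $C(1+\ell)^{(d-1)/2}\|u_\ell\|_0$. The inequalities of
Bernstein and Cauchy--Schwarz give
\[
|u(y)|^2\le CL_\eta[u,u],\qquad
L_\eta=\sum_{\ell\ge1}\ell^{-1-2t}\min(1,\ell\eta)^{2k}.
\]
Thus $|w_y^{X^*}|\ge c\eta^k/L_\eta$. Here $L_\eta\sim\eta^{2t}\log(1/\eta)$
if $t=k$, and $L_\eta\sim\eta^{2t}$ if $t<k$. The set $X^*$ has $q=\eta/2$ and
$c\le h\le h_1$, so $\rho\sim1/\eta$. Since $d/2+2t-k=m-s-(k-t)$, the theorem
follows from \eqref{eq:w}.
\end{proof}

\subsection{The role of ellipticity}
Assumption \ref{A:ell} cannot be dropped from Theorems \ref{T:PD} and
\ref{T:CPD}. The next result also shows that the exponent $m$ in Proposition
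\ref{P:general} and in \cite[Corollary 3.2]{HRW} is optimal.

\begin{proposition}\label{P:lower}
For every kernel as in Assumption \ref{A:kernel} there is an operator with
$|\lambda_\ell|\le1$, and with $\gamma\ge1/2$ if $\m>0$, such that
$\beta(\MM_X)\ge q^{-m}/\log(1/q)$ along a sequence of sets with $\rho\le4$
and $q\to0$.
\end{proposition}

\begin{proof}
Set $\lambda_\ell=-1$ for $\ell<\m$ and $\lambda_{\m}=1/2$. We choose the
other eigenvalues in blocks, with $0<|\lambda_\ell|\le1/2$. Suppose they have
been chosen for $\ell\le n$. Take $X$ with mutual distances at least $\eta$,
with $h\le2\eta$, and with the numbers $x_j\cdot x_k$, $j<k$, all distinct.
Here $\eta$ is small depending on $n$. Let $\cN\subset\cA$ be the orthogonal
complement of $\Pi_n|_X$. Let $\hat\PhiB$ be the compression of $\PhiB_X$ to
$\cN$, with extreme eigenvalues $g_-\le g_+$.

If $a$ is the projection of $Y_{n+1}^1|_X$ onto $\cN$, then
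$\|a\|^2\ge cq^{-d}$ by \eqref{eq:MZ}, and
$a^T\PhiB_Xa\ge c_{n+1}\|a\|^4$. Thus $g_+\ge c(n)q^{-d}$. Next choose
$n'\sim1/q$ with $n'\ge n$ and $\dim\Pi_{n'}<N$, and take $0\ne a\perp\Pi_{n'}|_X$.
Lemma \ref{L:samp}(a), applied to the part of $f$ of degree above $n'$, gives
$|a\cdot f|_X|\le Cq^{m-d/2}\|a\|\|f\|_m$. Thus $g_-\le Cq^{2m-d}$. With
corresponding unit eigenvectors $a_\pm$, the vector
$a=g_+^{-1/2}a_++g_-^{-1/2}a_-$ therefore satisfies
\begin{equation}\label{eq:kant}
\frac{\|a\|\,\|\hat\PhiB a\|}{a^T\PhiB_Xa}\ge\frac12\sqrt{g_+/g_-}
\ge c(n)q^{-m}.
\end{equation}

Put $b=\PhiB_Xa$ and $\EE_{jk}=-\frac12(b_j-b_k)^2$. Vectors in $\cN$ have sum
zero, so $x^T\EE x=(x^T\PhiB_Xa)^2$ on $\cN$. The matrix $\EE$ is the
collocation matrix of a finite zonal expansion with degrees $\ell>n$. Indeed,
the Gegenbauer polynomials of degree above $n$ interpolate arbitrary data on a
finite subset of $[-1,1]$. If not, a nonzero finitely supported measure would
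annihilate them all, and would then equal a polynomial times the Gegenbauer
weight.

We can thus choose a finite block of $\lambda_\ell$, of size $O(\varepsilon)$,
so that $\K_X=\K_n+\varepsilon\EE$. Here $\K_n$ comes from the degrees
$\ell\le n$, and later eigenvalues are provisionally zero. The null space of
the form $\K_n$ on $\cA$ is $\cN$. On $\cN$, the pencil $(\EE,\PhiB_X)$ has
the simple eigenvector $a$. By first order perturbation theory for symmetric
matrices \cite[Chapter II]{Kato}, for small $\varepsilon>0$ the pencil
$(\K_X,\PhiB_X)$ on $\cA$ has a simple eigenvalue $\theta=O(\varepsilon)$ with
an eigenvector $a'$ tending to $a$.

By Section \ref{SS:general}, $\theta$ is a simple eigenvalue of $\MM_X$ with
left eigenvector $a'$. Since $\theta\ne-1$, it has a right eigenvector
$v\in\PhiB_Xa'+\Pi|_X$. Its spectral projector has norm
$\|a'\|\|v\|/(a'^T\PhiB_Xa')$. We bound $\|v\|$ below by projecting onto
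$\cN$. By \eqref{eq:kant}, the norm of the projector exceeds
$q^{-m}/\log(1/q)$ when $\eta$ and then $\varepsilon$ are small. This norm is
a lower bound for $\beta(\MM_X)$, by \eqref{eq:beta} with $x\to\theta$.

The matrix $\MM_X$ depends continuously on $(\lambda_\ell)\in\ell_\infty$. So
the strict inequality persists if we make the zero entries of the block
slightly nonzero and choose all later blocks small enough.
\end{proof}

\section{Applications}\label{S:app}

\subsection{Fully discrete stability of the global DM}
The following is immediate from Theorems \ref{T:PD} and \ref{T:CPD},
\eqref{eq:calc} and \eqref{eq:spec}.

\begin{corollary}
Let $\opL$ be elliptic with all $\lambda_\ell\ge0$. Then
$\|e^{-t\MM_X}\|\le C\rho^{m-s}$ for $t\ge0$. If the stability function
$\mathcal R$ of a Runge--Kutta method satisfies $|\mathcal R|\le1$ on
$[-a,0]$, then
\[
\|\mathcal R(-\delta t\,\MM_X)^n\|\le C\rho^{m-s}
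\qquad\text{for all }n\ge0\text{ and }0<\delta t\le c\,a\,q^{2s}.
\]
\end{corollary}

In an inner product that makes the eigenbasis orthogonal, we also have
$\langle v,\MM_Xv\rangle_*\ge cq^{2s}\|\MM_Xv\|_*^2$. This is the coercivity
condition discussed in \cite[Section 6]{HRW}.

\subsection{Stability of the RBF-FD DMs for stencils of bounded size}
Let $d=2$, let $m\ge3$ be an integer, and let
\[
\Phi(x,y)=(-1)^m(1-x\cdot y)^{m-1}\log(1-x\cdot y)
\]
be the restricted surface spline. It satisfies Assumption \ref{A:kernel} with
$\m=m$, and $\MM_X$ denotes the global DM of that order. Let $\opL$ be a real
polynomial in $\Delta$ of degree $s$, where $1\le s\le m/2$. We assume
$\rho\le\rho_0$, and constants may now depend on $\rho_0$.

For the local Lagrange DM, \cite[Section 5.2]{HRW} gives
$\|\MM_X-\MLL_X\|\le Ch^{J-2}$ with stencils of radius $Kh|\log h|$, where $J$
grows linearly with $K$. By Theorem \ref{T:CPD}, its eigenvalues are within
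$Ch^{J-2}$ of $\sigma(\MM_X)$, compared with $Ch^{J-2-5m}$ there. For RBF-FD
we prove a relative bound, which lets us drop the logarithm as well.

Fix an integer $n\ge m$ and $\Lambda\ge1$, and choose stencils with
\[
X\cap B(x_j,Kh)\subset\Upsilon_j\subset X\cap B(x_j,\Lambda Kh).
\]
They have $O(K^2)$ points, and nearest neighbor stencils are included for
suitable $\Lambda$. Define $(\MFD_Xv)_j=\opL u_j(x_j)$, where $u_j$
interpolates $v$ on $\Upsilon_j$ using $\Phi$ as a CPD kernel of order $n$,
that is, augmented by $\Pi_{n-1}$.

We rely on the following result \cite[Theorem 5.3]{HNW}, which also underlies
the localized bases of \cite{FHNWW}. For $h\le h_0$, the Lagrange functions
$\chi_k=I_Xe_k$ satisfy
\begin{equation}\label{eq:decay}
|\chi_k(x)|\le C\exp\bigl(-\omega_0\dist(x,x_k)/h\bigr),\qquad\omega_0>0 .
\end{equation}

\begin{lemma}\label{L:global}
Let $\opL$ be normalized. There is $\omega>0$ such that
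\begin{enumerate}
\item[(a)] $\|I_Xv\|_{t+2s}\le Ch^{1-t}\|\MM_Xv\|$ for $0\le t\le r$;
\item[(b)] $|(\MM_X)_{jk}|\le Ch^{-2s}\exp(-\omega\dist(x_j,x_k)/h)$;
\item[(c)] $\|\opL(g-I_Xg)\|_{L_\infty}\le Ch^{2m-1-2s}\|g\|_{2m}$ for
$g\in H^{2m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:inv}, \eqref{eq:hybrid}, Lemma \ref{L:norm}
and H\"older's inequality. For the other parts we use the scaled Sobolev
embedding
\begin{equation}\label{eq:local}
|\opL f(x)|\le C\bigl(\eta^{-2s-1}\|f\|_{L_2(B(x,\eta))}
+\eta^{r-1}\|f\|_{m+s}\bigr),\qquad0<\eta\le1 .
\end{equation}

(b) Theorem \ref{T:CPD} and \eqref{eq:spec} give $\|\MM_X\|\le Ch^{-2s}$, so
$\|\chi_k\|_{m+s}\le Ch^{1-m-s}$ by (a). Put $D=\dist(x_j,x_k)/h$. Apply
\eqref{eq:local} to $\chi_k$ at $x_j$ with $\eta=he^{-\omega_0D/(m+s-1)}$, and
use \eqref{eq:decay}. This gives (b) with $\omega=\omega_0(r-1)/(m+s-1)>0$.

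(c) This is the doubling argument of \cite{Schaback}, followed by telescoping
as in \cite{NSWW}; see \cite{HRW2} for more general estimates. Let
$e=g-I_Xg$. Orthogonality gives $|e|_\Phi^2\le C\|e\|_0\|g\|_{2m}$. By Lemma
\ref{L:samp}(c), $\|e\|_m\le Ch^m\|g\|_{2m}$ and
$\|e\|_0\le Ch^{2m}\|g\|_{2m}$. Choose nested sets
$X=X_0\subset X_1\subset\cdots$, where $X_i$ is maximal $2^{-i}q$-separated
for $i\ge1$. The same estimate on $X_i$ and Lemma \ref{L:Bern} give
\[
\|I_{X_{i+1}}g-I_{X_i}g\|_{m+s}\le C(2^{-i}h)^{m-s}\|g\|_{2m}.
\]
Summing, $\|e\|_{m+s}\le Ch^{m-s}\|g\|_{2m}$. Now use \eqref{eq:local} with
$\eta=h$.
\end{proof}

\begin{theorem}\label{T:FD}
There are $K_0,C,c>0$, depending only on $m,n,\opL,\rho_0$ and $\Lambda$, such
that for $K_0\le K\le1/(4\Lambda h)$ and all $v\in\R^N$,
\[
\|(\MFD_X-\MM_X)v\|\le\varepsilon_K\bigl(\|\MM_Xv\|+\|v\|\bigr),\qquad
\varepsilon_K=\begin{cases}Ce^{-cK},&n=m,\\CK^{1-m},&n>m.\end{cases}
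\]
\end{theorem}

\begin{proof}
Normalizing $\opL$ changes $\EE=\MFD_X-\MM_X$ at most by a sign, so let $\opL$
be normalized. Taking $K_0$ large ensures $h\le h_0$. Fix $j$, and write
$x=x_j$, $R=Kh$ and $B_\varrho=B(x,\varrho)$.

\emph{Step 1: local estimates.} Use orthogonal projection onto the tangent
plane at $x$ as a chart. Polynomials of degree less than $m$ in this chart
belong to $\Pi$. By the Bramble--Hilbert lemma, for $g\in H^m$ and
$\varrho\le1/2$ there is $p\in\Pi$ with
\begin{equation}\label{eq:BH}
\varrho\|g-p\|_{L_\infty(B_\varrho)}
+\sum_{i=0}^m\varrho^i\|g-p\|_{W_2^i(B_\varrho)}
\le C\varrho^m\|g\|_{W_2^m(B_\varrho)} .
\end{equation}
For $\varrho>1/2$ the same holds with $p=0$.

In stereographic coordinates $\xi$ centered at $x$, each $p\in\Pi_{n-1}$ is
$(1+|\xi|^2)^{1-n}$ times a polynomial of degree at most $2n-2$. Every point
of $B_R$ is within $2h$ of $X\cap B_R$. For $K\ge K_0$, Markov's inequality
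therefore gives $\|p\|_{L_\infty(B_R)}\le C\max_{X\cap B_R}|p|$. In
particular, the stencils are unisolvent. Scaling and equivalence of norms on
polynomials then give, for $l\ge1$ and $i\le2m$,
\begin{equation}\label{eq:norming}
l^{2-2n}\|p\|_{L_\infty(B_{lR})}+R^i\|p\|_{C^i(B_{2\Lambda R})}
\le C\max_{X\cap B_R}|p| .
\end{equation}
Combine \eqref{eq:BH} on $B_{lR}$ with \eqref{eq:norming} for $n=m$. For all
$g\in H^m$ and $p\in\Pi$ we obtain
\begin{equation}\label{eq:growth}
\|g-p\|_{L_\infty(B_{lR})}\le Cl^{3m}\bigl(\|g-p\|_{L_\infty(B_R)}
+R^{m-1}\|g\|_{W_2^m(B_{lR})}\bigr).
\end{equation}

\emph{Step 2: one row.} Let $f=I_Xv$ and
$A_l=A_l(x)=\|f\|_{W_2^m(B_{2\Lambda lR})}$. Let $f_0=f-p_0$, where $p_0$ is
given by \eqref{eq:BH} on $B_{2\Lambda R}$. Take a cutoff $\phi$ that equals
$1$ on $B_{\Lambda R}$, is supported in $B_{2\Lambda R}$, and has $i$th
derivatives of size $O(R^{-i})$. Then $\|\phi f_0\|_m\le CA_1$.

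The stencil interpolant of $f_0$ is $u+\tilde p$, where
$\tilde p\in\Pi_{n-1}$ and $u\in S_X(\Phi)$ is orthogonal to $\Pi_{n-1}$.
Comparing it with the interpolant $\phi f_0$, minimality of its seminorm gives
$\|u\|_m\le CA_1$. Use \eqref{eq:BH} for $u$ on $B_R$ to move an element of
$\Pi$ from $u$ to $\tilde p$. The interpolant becomes $u_1+p_1$, with
$u_1\in S_X(\Phi)$, $p_1\in\Pi_{n-1}$ and
$\|u_1\|_{L_\infty(B_R)}\le CR^{m-1}A_1$. Since $p_1=f_0-u_1$ on the stencil,
also $\max_{X\cap B_R}|p_1|\le CR^{m-1}A_1$.

Put $p_2=p_1$ if $n=m$, and $p_2=\phi p_1$ if $n>m$. The function
$g=u_1+p_2-f_0$ vanishes on $\Upsilon_j$. By \eqref{eq:norming} and
\eqref{eq:growth}, $\|g\|_{L_\infty(B_{lR})}\le Cl^{3m}R^{m-1}A_l$. Since
$\opL$ is local and $u_1-f_0\in S_X(\Phi)$,
\[
(\EE v)_j=\opL g(x)
=\sum_{x_i\notin\Upsilon_j}(\MM_X)_{ji}\,g(x_i)+\opL(p_2-I_Xp_2)(x).
\]
The annulus $B_{lR}\setminus B_{(l-1)R}$ contains at most $C(lK)^2$ nodes. By
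Lemma \ref{L:global}(b), the modulus of the sum is at most
\[
Ch^{m-1-2s}K^{m+1}\sum_{l\ge2}l^{3m+2}e^{-\omega(l-1)K}A_l .
\]
The last term of the identity vanishes if $n=m$. If $n>m$, then
$\|p_2\|_{2m}\le CR^{-m}A_1$ by \eqref{eq:norming}, and Lemma
\ref{L:global}(c) bounds that term by $Ch^{m-1-2s}K^{-m}A_1$.

\emph{Step 3: summation.} Each point of the sphere lies in at most $C(lK)^2$
of the caps $B(x_j,2\Lambda lR)$. Hence
$(\sum_jA_l(x_j)^2)^{1/2}\le ClK\|f\|_m$. Minkowski's inequality gives
$\|\EE v\|\le\varepsilon_Kh^{m-1-2s}\|f\|_m$. Finally, Lemma
\ref{L:global}(a) with $t=m-2s$ gives $h^{m-1-2s}\|f\|_m\le C\|\MM_Xv\|$.
\end{proof}

The uniform bound on $\kappa(\MM_X)$ turns this estimate into stability.

\begin{corollary}\label{C:FD}
In the setting of Theorem \ref{T:FD}, every $\mu\in\sigma(\MFD_X)$ satisfies
\[
|\mu-\theta|\le C\varepsilon_K(1+|\theta|)
\qquad\text{for some }\theta\in\sigma(\MM_X).
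\]
Suppose also that $\lambda_\ell\ge0$ for all $\ell$ and $\lambda_\ell>0$ for
$\ell\ge m$, as for $\opL=-\Delta$. After enlarging $K_0$, independently of
$N$, the following hold.
\begin{enumerate}
\item[(a)] The nonzero eigenvalues of $\MFD_X$ lie in the sector
$|\arg z|<\pi/4$. The null space of $\MFD_X$ is $(\ker\opL)|_X$, and there is
no Jordan block of size greater than one at zero.
\item[(b)] $\|(\Id+\MFD_X)^{-1}\|\le C$ and $\|e^{-t\MFD_X}\|\le C$ for all
$t\ge0$.
\item[(c)] If $u\in C^n(\Sph^2)$ and $(\Id+\MFD_X)u_X=(u+\opL u)|_X$, then
\[
N^{-1/2}\|u_X-u|_X\|\le C_Kh^{n-2s}\|u\|_{C^n}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Write $\MM=\MM_X$ and $\EE=\MFD_X-\MM$. If $\mu\notin\sigma(\MM)$, then
Theorem \ref{T:FD}, \eqref{eq:calc} and $\kappa(\MM)\le C$ give
\[
1\le\|\EE(\mu\Id-\MM)^{-1}\|
\le C\varepsilon_K\max_{\theta\in\sigma(\MM)}\frac{1+|\theta|}{|\mu-\theta|}.
\]

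Under the additional hypothesis, \eqref{eq:spec} shows that
$\sigma(\MM)\subset\{0\}\cup[c,\infty)$ and that
$\ker\MM=(\ker\opL)|_X\subset\Pi|_X$. Both DMs are exact on $\Pi$, so $\EE$
annihilates $\ker\MM$. Let $g(0)=0$ and $g(\theta)=1/\theta$ for $\theta>0$,
and put $\FF=\EE g(\MM)$. Then
\[
\MFD_X=(\Id+\FF)\MM,\qquad\|\FF\|\le C\varepsilon_K .
\]
If $z\ne0$, $|\arg z|\ge\pi/4$ and $\theta\ge0$, then
$|z-\theta|\ge\max(|z|,\theta)/\sqrt2$. So \eqref{eq:calc} gives
$\|\MM(z\Id-\MM)^{-1}\|\le C$ and $\|(z\Id-\MM)^{-1}\|\le C/|z|$. For large
$K$, a Neumann series yields
\[
\|(z\Id-\MFD_X)^{-1}\|\le C/|z|\qquad(z\ne0,\ |\arg z|\ge\pi/4).
\]
Together with the invertibility of $\Id+\FF$, this proves (a). It also proves
(b), by taking $z=-1$ and by the usual contour integral for sectorial
operators.

For (c), each row of $\MFD_X$ has $O(K^2)$ nonzero entries and
$\|\MFD_X\|\le Ch^{-2s}$, so each row has $\ell_1$ norm at most
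$C_Kh^{-2s}$. Row $j$ is exact on $\Pi_{n-1}$, which contains the Taylor
polynomial of $u$ of degree $n-1$ in the tangent plane chart at $x_j$. Thus
every entry of $\MFD_X(u|_X)-(\opL u)|_X$ has modulus at most
$C_Kh^{n-2s}\|u\|_{C^n}$. Now apply (b).
\end{proof}

\section{Concluding remarks}
For elliptic operators and quasi-uniform nodes, the global DM is similar to a
symmetric matrix through a transformation of uniformly bounded condition
number. Three questions are not settled here.
\begin{itemize}
\item When $m-s-d/2$ is not an integer, the exponents in Theorems \ref{T:CPD}
and \ref{T:lower} differ by a number less than one. When it is an integer, the
bounds differ by a logarithm.
\item The threshold $K_0$ is independent of $N$, but we have not estimated it.
We therefore do not claim stability for any particular stencil size used in
practice.
\item Theorem \ref{T:FD} is proved only for surface splines on $\Sph^2$. It
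uses the decay estimate \eqref{eq:decay}, whereas Theorems \ref{T:PD} and
\ref{T:CPD} need no localization of the kernel.
\end{itemize}

\end{document}
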